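\documentclass[a4paper, 12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak{g}}}
\def\Gr{{\mathfrak{r}}}
\def\BC{{\mathbb{C}}}
\def\BF{{\mathbb{F}}}
\def\BZ{{\mathbb{Z}}}
\def\DD{{\mathcal D}}
\def\CO{{\mathcal O}}
\def\CP{{\mathcal P}}
\def\hj{{\hat{\jmath}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Forms of reductive Lie algebras]
{Enveloping algebras of forms of reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

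\begin{abstract}
We show that a reductive Lie algebra over an arbitrary field of characteristic zero is determined by its enveloping algebra, and even by the derived category of modules over it.
For a semisimple Lie algebra the derived category of a single central reduction suffices, whatever the central character.
A derived equivalence induces Poisson isomorphisms of nilpotent cones modulo primes.
We prove that they are the reductions of one isomorphism, which is defined over the ground field.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
\subsection{}
Let $k$ be a field of characteristic zero, and let $\Gg$ be a finite-dimensional Lie algebra over $k$.
We denote by $U(\Gg)$ its enveloping algebra, and by $Z(\Gg)$ the center of $U(\Gg)$.
For a $k$-algebra homomorphism $\chi:Z(\Gg)\to k$ we set
\[
U(\Gg)_\chi=U(\Gg)/U(\Gg)\Ker(\chi).
\]
Isomorphisms, Morita equivalences and derived equivalences of $k$-algebras are always assumed to be $k$-linear.

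The isomorphism problem, stated by Bergman \cite[p.~187]{Be}, asks whether the associative algebra $U(\Gg)$ determines $\Gg$.
The answer is affirmative for nilpotent $\Gg$ by Campos-Petersen-Robert-Nicoud-Wierstra \cite{CPRW}.
Over $\BC$, Tikaradze \cite{Ti1}, \cite{Ti2} has recovered $\Gg$ from the derived category of $U(\Gg)$ for classes of Lie algebras containing the semisimple ones.

If $k$ is not algebraically closed, then one also has to distinguish the various $k$-forms of one semisimple Lie algebra.
Finite-dimensional modules do not suffice for this.
For example, all forms of type $G_2$ have equivalent categories of finite-dimensional modules, with simple modules of the same dimensions.
Malcolmson \cite{Ma} settled the case of three-dimensional simple Lie algebras (see also Chun-Kajiwara-Lee \cite{CKL}), and we have found no general result on forms of higher rank in the literature.
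In this paper we solve the problem for all reductive Lie algebras over all fields of characteristic zero.

\begin{theorem}
\label{thm:A}
For reductive Lie algebras $\Gg$, $\Gg'$ over $k$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Gg$ and $\Gg'$ are isomorphic.
\item[(b)] $U(\Gg)$ and $U(\Gg')$ are isomorphic.
\item[(c)] $U(\Gg)$ and $U(\Gg')$ are Morita equivalent.
\item[(d)] $U(\Gg)$ and $U(\Gg')$ are derived equivalent.
\end{itemize}
\end{theorem}

In fact one central character already detects the form.

\begin{theorem}
\label{thm:B}
Let $\Gg$, $\Gg'$ be semisimple Lie algebras over $k$, and let $\chi:Z(\Gg)\to k$, $\chi':Z(\Gg')\to k$ be arbitrary central characters.
If $U(\Gg)_\chi$ and $U(\Gg')_{\chi'}$ are derived equivalent, then $\Gg\cong\Gg'$.
\end{theorem}

For a Lie algebra which is not reductive we only recover the largest reductive quotient (see Corollary \ref{cor:Levi}).

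\subsection{}
Let $\CO$, $\CO'$ be the coordinate algebras of the nilpotent cones of $\Gg$, $\Gg'$.
The data in Theorem \ref{thm:B} are defined over a finitely generated subring $R$ of $k$.
At a dense set of points $s$ of $\Spec R$ the center of the reduction of $U(\Gg)_\chi$ is a copy of $\CO_s$, and the equivalence induces a Poisson isomorphism
\begin{equation}
\label{eq:intro}
\psi_s:\CO'_s\to\CO_s.
\end{equation}
This method is due to Tsuchimoto \cite{Ts} and Belov-Kanel-Kontsevich \cite{BK} for Weyl algebras, and to Tikaradze \cite{Ti1} for enveloping algebras.
By itself it does not separate inner forms, since these become isomorphic over finite fields.

Our main point is that the maps \eqref{eq:intro} are the reductions of a single Poisson isomorphism $\CO'\to\CO$ defined over $k$ (Theorem \ref{thm:limit}).
Its differential at the origin is the required isomorphism of Lie algebras.
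The corresponding independence of the prime for automorphisms of Weyl algebras was conjectured in \cite{BK}; see Dodd \cite{Do} and Kanel-Belov-Elishev-Yu \cite{KEY} for approaches to it.
We do not use these works.

The argument runs as follows.
Since the $\psi_s$ have bounded degree, there is an isomorphism $\Psi$ over some extension of $\Frac R$ which specializes to $\psi_s$ for a dense set of points.
We transport the degree function of $\CO'$ to $\CO$ by $\Psi$.
We show that it becomes a monomial degree after a rational change of coordinates on the flag manifold and a translation of the cotangent fibers by an exact form.
Both operations make sense for differential operators, and both commute with $p$-curvature for every $p$; the use of such exponential twists is taken from Kontsevich \cite{Kon}.
This allows us to compute the leading terms of all the $\psi_s$ at once.
They determine $\psi_s$, and it follows that $\Psi$ has no other conjugate over $\Frac R$.

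\subsection{}
Section 1 contains some computations with differential operators.
In Section 2 we describe the central reductions and their centers modulo primes.
In Section 3 we replace derived equivalences by certain bimodules.
The descent argument and the proofs of the two theorems are given in Section 4.
They depend on a statement about symplectic coordinates, which is proved in Section 5.

\section{Differential operators}
\subsection{The $p$-th power map}
Let $C$ be a field, and let $u=(u_1,\dots,u_n)$ be variables.
We denote by
\[
\DD=C(u)\langle\partial_1,\dots,\partial_n\rangle
\]
the Ore extension defined by $[\partial_i,\partial_l]=0$ and $[\partial_i,a]=\partial a/\partial u_i$ for $a\in C(u)$.
Its associated graded algebra for the order filtration is the Poisson algebra
\[
\CP=C(u)[v_1,\dots,v_n],\qquad\{v_i,u_l\}=\delta_{il}.
\]
If $C$ has characteristic $p>0$, we define an injective ring homomorphism $c$ from $\CP$ to the center of $\DD$ by
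\[
c(a)=a^p\quad(a\in C(u)),\qquad c(v_i)=\partial_i^p.
\]
The following is well known (see \cite[Section 1]{BMR}).

\begin{lemma}
\label{lem:power}
Assume that $C$ has characteristic $p>0$.
Let $y=\sum_ia_i\partial_i+b$ with $a_i,b\in C(u)$, and let $y'\in\DD$ have order at most one.
If $y^p$ and $y'$ agree as operators on $C[u]$, then
\[
y^p-y'=c\Bigl(\sum_ia_iv_i\Bigr).
\]
\end{lemma}
\begin{proof}
The difference of the two sides has order less than $p$ and annihilates $C[u]$.
Applying it to the monomials of degree less than $p$, in order of increasing degree, we see that all its coefficients vanish.
\end{proof}

\subsection{Changes of variables}
For a commutative ring $F$ we write
\[
D_F=F[t_1,\dots,t_n]\langle\partial_{t_1},\dots,\partial_{t_n}\rangle,
\qquad
P_F=F[t_1,\dots,t_n,\xi_1,\dots,\xi_n]
\]
for the Weyl algebra and its associated graded algebra for the order filtration.
In characteristic $p$ we have $c:P_F\to D_F$ as above.

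Let $F$ be a subfield of $C$.
Take $T_1,\dots,T_n,S\in C(u)$ such that $\det(\partial T_i/\partial u_l)\ne0$.
There are unique vector fields $V_i=\sum_lM_{il}\partial_l$ with $V_i(T_l)=\delta_{il}$.
They commute, because a $C$-linear derivation of $C(u)$ killing all $T_l$ is zero.
Set $S_l=\partial S/\partial u_l$.
Then $\partial_l\mapsto\partial_l+S_l$ defines an automorphism $\gamma$ of $\DD$ fixing $C(u)$.
Hence we have $F$-algebra homomorphisms
\begin{align}
\label{eq:j}
j&:P_F\to\CP,&t_i&\mapsto T_i,&\xi_i&\mapsto\sum_lM_{il}(v_l+S_l),\\
\hj&:D_F\to\DD,&t_i&\mapsto T_i,&\partial_{t_i}&\mapsto\gamma(V_i).
\end{align}
The $T_i$ are algebraically independent over $F$ whenever $F$ is perfect, and $(M_{il})$ is invertible.
Thus for perfect $F$ both maps are injective, and they extend to the (skew) fields of fractions.

\begin{lemma}
\label{lem:change}
In characteristic $p>0$ we have $\hj\circ c=c\circ j$.
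\end{lemma}
\begin{proof}
Only the generators $\xi_i$ need to be checked.
The derivation $V_i^p$ kills all $T_l$, so it is zero as an operator.
By Lemma \ref{lem:power} we have $V_i^p=\sum_lM_{il}^p\partial_l^p$ in $\DD$.
Jacobson's formula gives
\[
\gamma(\partial_l^p)=(\partial_l+S_l)^p
=\partial_l^p+S_l^p+\frac{\partial^pS}{\partial u_l^p}
=\partial_l^p+S_l^p.
\]
Hence $\hj(\partial_{t_i}^p)=\sum_lM_{il}^p(\partial_l^p+S_l^p)=c(j(\xi_i))$.
\end{proof}

\subsection{Leading terms}
Now let $C=F(\tau)$, where $\tau$ is a variable.
For $0\ne a\in F(\tau,u)$ we denote by $\delta(a)\in\BZ$ its degree as a rational function of $\tau$, and by $\sigma(a)\in F(u)\tau^{\delta(a)}$ its leading term at $\tau=\infty$.
For a non-zero element $y=\sum_\alpha a_\alpha\partial^\alpha$ of $\DD$, or $y=\sum_\alpha a_\alpha v^\alpha$ of $\CP$, we set
\begin{align*}
\delta(y)&=\max_\alpha\,(\delta(a_\alpha)+|\alpha|),\\
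\sigma(y)&=\sum_{\delta(a_\alpha)+|\alpha|=\delta(y)}\sigma(a_\alpha)v^\alpha
\in F(u)[\tau^{\pm1},v].
\end{align*}
We also set $\delta(0)=-\infty$.
Since $\delta(\partial a/\partial u_i)\leqq\delta(a)$, the algebra $F(u)[\tau^{\pm1},v]$ is the associated graded algebra of both $\DD$ and $\CP$ with respect to $\delta$.
In particular,
\[
\delta(yy')=\delta(y)+\delta(y'),\qquad\sigma(yy')=\sigma(y)\sigma(y').
\]
We extend $\delta$ and $\sigma$ to the (skew) fields of fractions by these rules.
Taking common denominators, we see that $\delta(y+y')\leqq\max(\delta(y),\delta(y'))$ still holds, and that
\begin{equation}
\label{eq:leading}
\sigma(y)=\sigma(y')\quad\Longleftrightarrow\quad\delta(y-y')<\delta(y)
\qquad(y,y'\ne0).
\end{equation}
In characteristic $p>0$ we have
\begin{equation}
\label{eq:leading-c}
\delta(c(f))=p\,\delta(f),\qquad\sigma(c(f))=\sigma(f)^p\qquad(0\ne f\in\CP).
\end{equation}

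\section{Central reductions}
\subsection{The big cell}
\subsubsection{}
Let $\Gg$ be a semisimple Lie algebra over $k$, and fix $\chi:Z(\Gg)\to k$.
Choose $z_1,\dots,z_e\in\Ker(\chi)$ whose symbols $\overline{z}_1,\dots,\overline{z}_e$ freely generate $S(\Gg)^{\Gg}$.
Then
\[
A=U(\Gg)_\chi=U(\Gg)/(z_1,\dots,z_e).
\]
We set
\[
\CO=S(\Gg)/(\overline{z}_1,\dots,\overline{z}_e).
\]
It is a graded Poisson algebra.
By Kostant \cite{Kos} it is geometrically integral and normal, of dimension $2n$, where $n$ is the number of positive roots.
Since $\Gg=[\Gg,\Gg]$, the ideal $\CO_+$ of elements without constant term is the ideal generated by all Poisson brackets.
Since $\deg\overline{z}_i\geqq2$, we have an isomorphism
\begin{equation}
\label{eq:linear}
\CO_+/\CO_+^2\cong\Gg
\end{equation}
of Lie algebras.

\subsubsection{}
We identify $\Gg_{\bar{k}}$ with the Lie algebra of a simply-connected Chevalley group, and the big cell of its flag manifold with the affine space with coordinates $t_1,\dots,t_n$.
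For an integral weight $\lambda$, the action on the sections of the corresponding equivariant line bundle over the big cell gives a homomorphism $\rho_\lambda$ from the Lie algebra to the operators of order at most one.
This construction is defined over $\BZ$.
The principal symbol $\mu(x)$ of $\rho_\lambda(x)$ does not depend on $\lambda$, and the term of order zero is linear in $\lambda$.
Thus $\rho_\lambda$ makes sense for any weight with coordinates in $\bar{k}$.
For a suitable such $\lambda$, which we fix, it induces a homomorphism
\[
\rho:A_{\bar{k}}\to D_{\bar{k}}
\]
(see Conze \cite{Co}).
The birationality of the Springer resolution says that $\mu$ induces an embedding
\[
\mu:\CO_{\bar{k}}\to P_{\bar{k}}
\]
of graded Poisson algebras, which is an isomorphism on the fields of fractions.
Here $P_{\bar{k}}$ is graded by the degree in $\xi$.
As $\mu$ is the composite of the surjection $\CO_{\bar{k}}\to\gr A_{\bar{k}}$ with $\gr\rho$, we have $\gr A=\CO$.
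Hence $A$ is a noetherian domain with $\GK A=2n$.

\subsection{Reduction modulo primes}
\label{subsec:model}
\subsubsection{}
By a \emph{point} of a finitely generated commutative ring $R$ we mean a homomorphism $s:R\to\BF$, where $\BF$ is the algebraic closure of $\BF_p$ for some prime $p$.
Base change along $s$ is indicated by the subscript $s$.

Fix a basis $\{x_i\}$ of $\Gg$, and a finitely generated subring $R$ of $k$ containing the structure constants and the coefficients of the $z_i$.
The presentations above define $\Gg_R$, $A_R$, $\CO_R$.
We use generic freeness and the constructibility of geometric properties of fibers \cite[\S9]{EGA}.
After enlarging $R$ inside $k$ we may assume the following.
\begin{itemize}
\item[(a)]
$R$ is smooth over $\BZ$, the Killing form of $\Gg_R$ is unimodular, and $\Gg_R=[\Gg_R,\Gg_R]$.
\item[(b)]
The homogeneous components of $\CO_R$ are free over $R$, and $\CO_s$ is a normal domain of dimension $2n$ for every point $s$.
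\item[(c)]
There is a finite \'etale Galois extension $R_1\subset\bar{k}$ of $R$ over which the Chevalley form, $\lambda$, $\rho$ and $\mu$ are defined.
At every point of $R_1$ the map $\mu_s$ is injective and induces an isomorphism of the fields of fractions.
\end{itemize}
By (b) the surjection $\CO_R\to\gr A_R$ is bijective.
Hence $A_R$ is free over $R$, and $\gr A_s=\CO_s$.
By (c) the map $\rho_s$ is injective and preserves degrees.

We say that a point of $R$ is \emph{admissible} if it extends to a homomorphism $R_1\to\BF_p$.
Since $R_1$ is Galois over $R$, all its extensions to $R_1$ then take values in $\BF_p$.
Any finitely generated domain of characteristic zero has homomorphisms to $\BF_p$ for infinitely many $p$, as one sees by mapping it to a number field and using completely split primes.
Applying this to the localizations of $R_1$, we see that the admissible points are dense in $\Spec R$.

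\subsubsection{}
Let $s$ be admissible, and extend it to $R_1$.
By smoothness it lifts to a homomorphism from $R_1$ to the ring $W_2(\BF)$ of Witt vectors of length two.
We fix such a lift, and indicate base change along it by a tilde.

If $\tilde{B}$ is any ring flat over $\BZ/p^2$, the center of $B=\tilde{B}/p\tilde{B}$ has a Poisson bracket defined by
\begin{equation}
\label{eq:bracket}
[\tilde{z},\tilde{z}']=p\{z,z'\},
\end{equation}
where $\tilde{z}$, $\tilde{z}'$ are arbitrary lifts of $z$, $z'$ (see \cite[5.2]{BK}).
This applies to the center $Z(A_s)$ of $A_s$.
By (a) the Lie algebra $\Gg_s$ has trivial center, so its restricted structure $x\mapsto x^{[p]}$ is unique.

The next result is known; the computation of the bracket goes back to Kac-Radul \cite{KR}.
We include a proof in the form that we need.

\begin{proposition}
\label{prop:center}
Let $s$ be an admissible point.
\begin{itemize}
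\item[\rm(i)]
There is a ring isomorphism $c:\CO_s\to Z(A_s)$ such that $c(a)=a^p$ for $a\in\BF$, and $c(x)=x^p-x^{[p]}$ for $x\in\Gg_s$.
It satisfies $\rho_s\circ c=c\circ\mu_s$ and $\deg c(f)=p\deg f$.
\item[\rm(ii)]
$A_s$ is a finitely generated $Z(A_s)$-module.
\item[\rm(iii)]
$\{c(f),c(g)\}=-c(\{f,g\})$ for $f,g\in\CO_s$.
\end{itemize}
\end{proposition}
\begin{proof}
The weight $\lambda_s$ is the reduction of an integral weight.
Thus $\rho_s$ is the action of $\Gg_s$ on the local sections of an equivariant line bundle, which is a restricted representation.
Lemma \ref{lem:power} gives
\[
\rho_s(x^p-x^{[p]})=c(\mu_s(x))\qquad(x\in\Gg_s).
\]
Hence $\rho_s^{-1}\circ c\circ\mu_s$ is a well-defined injective homomorphism $c:\CO_s\to Z(A_s)$.
The symbol of $c(g)$ is $g^p$ for homogeneous $g$.

Let $f\in\CO_s$ be the symbol of an element $z\in Z(A_s)$.
It Poisson commutes with $\CO_s$, and hence with $\Frac\CO_s=\BF(t,\xi)$.
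Therefore $f=g^p$ for some $g\in\BF(t,\xi)$, and $g$ is a homogeneous element of $\CO_s$ by normality.
Now $z-c(g)$ has smaller degree than $z$.
This proves (i) by induction.
Assertion (ii) follows because $\CO_s$ is finite over its subring of $p$-th powers.

We can check (iii) in the Weyl algebra, since $\rho_s$ lifts to $W_2(\BF)$.
There it follows from the Leibniz rule and
\[
[\partial_{t_i}^p,t_l^p]\equiv p!\,\delta_{il}\equiv-p\,\delta_{il}\pmod{p^2}.\qedhere
\]
\end{proof}

\section{Bimodules of rank one}
\subsection{}
Let $B'$, $B$ be noetherian domains with skew fields of fractions $Q'$, $Q$.
A \emph{bimodule of rank one} is a pair $(M,m)$, where $M$ is a $(B',B)$-bimodule which is finitely generated on each side, and $m\in M$ is an element such that the maps
\[
B\to M\quad(b\mapsto mb),\qquad B'\to M\quad(b'\mapsto b'm)
\]
are injective with torsion cokernels.
Bimodules over algebras are assumed to be central over the ground ring.

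\begin{lemma}
\label{lem:bimodule}
Assume that $B'$, $B$ are algebras of finite Gelfand-Kirillov dimension over a field.
\begin{itemize}
\item[\rm(i)]
Suppose that $\GK B'=\GK B$, and let $M$ be a bimodule which is finitely generated on each side.
Then its left and right torsion submodules coincide, and the natural maps
\[
Q'\otimes_{B'}M\to Q'\otimes_{B'}M\otimes_BQ\leftarrow M\otimes_BQ
\]
are bijective.
\item[\rm(ii)]
Let $(M,m)$ be a bimodule of rank one.
Then $\GK B'=\GK B$, and there is an isomorphism $\phi:Q'\to Q$ such that
\[
b'm\otimes1=m\otimes\phi(b')\quad\text{in }M\otimes_BQ\qquad(b'\in B').
\]
\end{itemize}
\end{lemma}
\begin{proof}
We use two facts from \cite[Chapter 5]{KL}.
A finitely generated $B$-module is torsion if and only if its Gelfand-Kirillov dimension is less than $\GK B$.
A bimodule which is finitely generated on each side has the same Gelfand-Kirillov dimension on both sides.

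In (i) both torsion submodules are sub-bimodules, so they coincide by these facts.
A non-zero element of $B'$ therefore acts injectively on the finite-dimensional $Q$-space $M\otimes_BQ$, and hence bijectively.
This gives one of the two bijections, and the other follows by symmetry.

In (ii) we have $\GK B'=\GK M=\GK B$.
By (i) the image of $m$ is a basis of $Q'\otimes_{B'}M\otimes_BQ$ on each side, which gives $\phi$.
\end{proof}

\begin{lemma}
\label{lem:special}
Let $R$ be a commutative noetherian domain.
Assume that $B'$, $B$ contain $R$ as a central subring, and have filtrations whose associated graded algebras are finitely generated commutative $R$-algebras.
Let $(M,m)$ be a bimodule of rank one.
After inverting a non-zero element of $R$ the following hold.
\begin{itemize}
\item[\rm(i)]
$B$, $B'$, $M/mB$ and $M/B'm$ are free over $R$.
\item[\rm(ii)]
If $R\to F$ is a homomorphism to a field such that $B'_F$ and $B_F$ are domains, then $(M_F,m)$ is a bimodule of rank one.
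\end{itemize}
\end{lemma}
\begin{proof}
We obtain (i) by applying generic freeness to the associated graded modules for good filtrations.
It implies that $B_F\to M_F$ and $B'_F\to M_F$ are injective.
Each member of a finite generating set of $M/mB$ is killed by a non-zero element of $B$.
We invert a non-zero coordinate of each of these elements with respect to an $R$-basis of $B$.
Then they remain non-zero in $B_F$, so $M_F/mB_F$ is torsion.
The other side is treated in the same way.
\end{proof}

\subsection{}
We recall the following result of Rickard \cite{Ri}.
If two $k$-algebras $B'$, $B$ are derived equivalent, then there are bounded complexes $X$ of $(B',B)$-bimodules and $X'$ of $(B,B')$-bimodules, perfect on each side, such that
\[
X\otimes^L_BX'\cong B',\qquad X'\otimes^L_{B'}X\cong B
\]
in the derived categories of bimodules.
The centers of $B'$ and $B$ both act on $X$, and each of them is identified in this way with the endomorphism algebra of $X$ in the derived category of bimodules.

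\begin{proposition}
\label{prop:derived}
Let $B'$, $B$ be derived equivalent noetherian domains of finite Gelfand-Kirillov dimension over $k$.
Then there are a bimodule $(M,m)$ of rank one and an isomorphism between the centers of $B'$ and $B$, under which their actions on $M$ agree.
\end{proposition}
\begin{proof}
The bimodules $H^i(X)$, $H^i(X')$ are finitely generated on each side.
Since $X\otimes_BQ\ne0$, some $H^i(X)$ is not a torsion $B$-module.
Hence $\GK B\leqq\GK B'$, and equality holds by symmetry.
By Lemma \ref{lem:bimodule} (i) we have
\[
Q\cong X'\otimes^L_{B'}X\otimes_BQ
\cong(X'\otimes_{B'}Q')\otimes_{Q'}(Q'\otimes_{B'}X\otimes_BQ).
\]
Comparing dimensions, we see that the sum of the right ranks of the $H^i(X)$ is one.
The same holds for the left ranks.
As the two notions of torsion agree, one bimodule $M=H^i(X)$ has rank one on both sides.
We take for $m$ any element of $M$ which is not torsion.
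\end{proof}

\section{The classical limit}
In this section $\Gg'$, $\chi'$ are a second semisimple Lie algebra and central character, and the objects attached to them are marked with a prime.
Until the end of Subsection \ref{subsec:descent} we fix an $(A',A)$-bimodule $(M,m)$ of rank one.
By Lemma \ref{lem:bimodule} we have $n'=n$ and an isomorphism $\phi:\Frac A'\to\Frac A$.
We choose non-zero elements $a_i,b\in A$ such that
\[
x'_imb=ma_i.
\]
Thus $\phi(x'_i)=a_ib^{-1}$.

\subsection{Isomorphisms of centers}
\subsubsection{}
We take $R$ and $R_1$ as in Subsection \ref{subsec:model}, for $A$ and $A'$ simultaneously.
Choose a finite subset of $M$ which contains $m$ and generates $M$ on each side.
After enlarging $R$, its right $A_R$-span and its left $A'_R$-span are the same bimodule $M_R$, and $(M_R,m)$ has rank one.
We may also assume that the conclusions of Lemma \ref{lem:special} hold, that $a_i,b\in A_R$, and that $b_s\ne0$ at every point.
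For each point $s$ we then have an isomorphism
\[
\phi_s:\Frac A'_s\to\Frac A_s,\qquad\phi_s(x'_i)=a_{i,s}b_s^{-1}.
\]
Set $d_0=\max_i\deg a_i$.

\begin{proposition}
\label{prop:psi}
Let $s$ be an admissible point.
Then $\phi_s(Z(A'_s))=Z(A_s)$, and
\[
\psi_s=c^{-1}\circ\phi_s\circ c':\CO'_s\to\CO_s
\]
is an isomorphism of Poisson algebras over $\BF$ with $\deg\psi_s(x'_i)\leqq d_0$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:center}, both $Z(A_s)$ and $\phi_s(Z(A'_s))$ are normal domains whose field of fractions is the center of $\Frac A_s$.
The image of $M_s$ in $\Frac A_s$ is a non-zero finitely generated module over each of them.
Hence each of the two rings is integral over the other, and they are equal.
The map $\psi_s$ is $\BF$-linear, since $c$ and $c'$ are both $p$-semilinear.

If $\tilde{z}\in\tilde{A}$ lifts a non-zero element of $Z(A_s)$, then $\tilde{z}^p$ is central in $\tilde{A}$.
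Let $\tilde{Q}$ be the localization of $\tilde{A}$ at all these elements.
It is flat over $\BZ/p^2$, and $\tilde{Q}/p\tilde{Q}=\Frac A_s$.
The map $\tilde{A}\to\tilde{M}$ given by $m$ is injective, because $M_R/mA_R$ is free over $R$.
The localization of its cokernel is zero modulo $p$, and hence zero.
Thus $\tilde{M}\otimes_{\tilde{A}}\tilde{Q}$ is free with basis $m$, and the left action gives a homomorphism $\tilde{A}'\to\tilde{Q}$ lifting $\phi_s|_{A'_s}$.
It follows that $\phi_s$ preserves the bracket \eqref{eq:bracket}.
By Proposition \ref{prop:center} (iii), $\psi_s$ is a Poisson map.

Finally, write $(x'_i)^{[p]}=\sum_l\gamma_{il}x'_l$ with $\gamma_{il}\in\BF$.
Then
\begin{equation}
\label{eq:basic}
c(\psi_s(x'_i))=\phi_s(x'_i)^p-\sum_l\gamma_{il}\phi_s(x'_l).
\end{equation}
The degree function of $A_s$ extends to $\Frac A_s$, and $\deg\phi_s(x'_l)\leqq d_0$.
Hence the right side of \eqref{eq:basic} has degree at most $pd_0$, which gives the bound.
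\end{proof}

Note that $\psi_s$ depends only on the point $s$ of $R$, and not on its extension to $R_1$ or on its lift.

\subsubsection{}
We can now state the descent theorem.

\begin{theorem}
\label{thm:limit}
There is a unique isomorphism $\psi:\CO'\to\CO$ of Poisson algebras over $k$ with the following property.
After enlarging $R$, the map $\psi$ is defined over $R$, and its reduction at every admissible point $s$ is $\psi_s$.
\end{theorem}

We need two statements in characteristic zero.
Let $\Omega$ be an algebraically closed field containing $R_1$, and let $\Psi:\CO'_\Omega\to\CO_\Omega$ be a Poisson isomorphism.
Using $\mu$, $\mu'$ and $\Psi$ we identify
\[
\Omega(t,\xi)=\Frac\CO_\Omega=\Frac\CO'_\Omega=\Omega(t',\xi').
\]
We denote this field by $L$.

\begin{lemma}
\label{lem:exact}
There exists $h\in L$ such that
\begin{equation}
\label{eq:exact}
\sum_i\xi_i\,dt_i=\sum_i\xi'_i\,dt'_i+dh.
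\end{equation}
\end{lemma}
\begin{proof}
Since $\Psi$ is a Poisson map, the symplectic form $\omega=\sum_id\xi_i\wedge dt_i$ equals $\sum_id\xi'_i\wedge dt'_i$.
The Euler derivations $E=\sum_i\xi_i\partial/\partial\xi_i$ and $E'=\sum_i\xi'_i\partial/\partial\xi'_i$ preserve $\CO_\Omega$.
We have
\[
E\{f,g\}=\{Ef,g\}+\{f,Eg\}-\{f,g\},
\]
and the same identity holds for $E'$.
Thus $E-E'$ is a derivation of the Poisson bracket.
Its restriction to $\Gg_\Omega$ is a 1-cocycle with values in the locally finite $\Gg_\Omega$-module $\CO_\Omega$.
By Whitehead's lemma there is $h\in\CO_\Omega$ such that $E-E'=\{\,\cdot\,,h\}$ on $\Gg_\Omega$, and hence on $L$.
Contracting both sides with $\omega$ we obtain \eqref{eq:exact}.
\end{proof}

\begin{proposition}
\label{prop:chart}
Let $\Omega$ be an algebraically closed field of characteristic zero.
Let $L=\Omega(t,\xi)=\Omega(t',\xi')$ be a rational function field in $2n$ variables, with two systems of generators satisfying \eqref{eq:exact} for some $h\in L$.
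Then there exist $T_1,\dots,T_n,S\in\Omega(\tau,u)$ with $\det(\partial T_i/\partial u_l)\ne0$ such that the embedding $j:L\to\Omega(\tau,u,v)$ given by \eqref{eq:j} satisfies
\[
\delta(j(f))=\deg_{\xi'}f\qquad(f\in\Omega[t',\xi']).
\]
\end{proposition}

We postpone its proof to Section \ref{sec:chart}.

\subsection{Proof of Theorem \ref{thm:limit}}
\label{subsec:descent}
Uniqueness follows from the density of the admissible points.
We prove existence in four steps.

\subsubsection{}
Consider the affine space over $R$ of linear maps from $\Gg'_R$ to the part of $\CO_R$ of degree at most $d_0$.
Each admissible $s$ gives a point $(s,\psi_s|_{\Gg'_s})$ of this space.
These points are dense in each irreducible component of their closure, and some component dominates $\Spec R$.
Let $R'\supset R$ be the coordinate ring of such a component.
It is a domain, generated over $R$ by the coefficients of a linear map $\Psi:\Gg'_{R'}\to\CO_{R'}$.

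We use the following terminology for a point $s$ of any finitely generated domain containing $R'$.
It is called admissible if $s|_R$ is admissible, and in this case we write $\psi_s$ for $\psi_{s|_R}$.
It is called \emph{good} if moreover $\Psi_s=\psi_s$.
The good points of $R'$ are dense by construction.
By Chevalley's theorem the same is true for every finitely generated domain containing $R'$.

The conditions for $\Psi$ to extend to a homomorphism $\CO'_{R'}\to\CO_{R'}$ of Poisson algebras are polynomial equations in its coefficients.
They hold at the good points, so they hold in $R'$.
The locus where the fiber of $\Psi$ is an isomorphism is constructible \cite[9.6.1]{EGA} and dense.
After inverting an element of $R'$ we may therefore assume that $\Psi$ is an isomorphism.

\subsubsection{}
Let $\Omega$ be an algebraic closure of $\Frac R'$, and fix an embedding of $R_1$ into $\Omega$ over $R$.
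We regard $\CO_\Omega$ and $A_\Omega$ as subalgebras of $P_\Omega$ and $D_\Omega$.
By Lemma \ref{lem:exact} and Proposition \ref{prop:chart} we can choose $T_1,\dots,T_n,S$ such that
\begin{equation}
\label{eq:degree}
\delta(j\Psi(f))=\deg f\qquad(f\in\CO'_\Omega).
\end{equation}
With the corresponding map $\hj$ we set
\[
Y_i=\hj(a_i)\hj(b)^{-1},\qquad
G_i=j\Psi(x'_i),\qquad
d=\max\{1,\max_i\delta(Y_i)\}.
\]
By \eqref{eq:degree} the elements $\sigma(G_i)$ generate an algebra isomorphic to $\CO'_\Omega$.
Hence their Jacobian matrix with respect to $(\tau,u,v)$ has rank $2n$.

Only finitely many rational functions are involved here.
Thus there is a finitely generated subring $R''$ of $\Omega$, containing $R'$ and $R_1$, such that the following hold at every point $s$ of $R''$.
\begin{itemize}
\item[(1)]
The functions $T_i$, $S$ specialize, and their Jacobian determinant $\det(\partial T_i/\partial u_l)$ remains non-zero.
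Hence $j_s$ and $\hj_s$ are defined.
\item[(2)]
For the elements $\hj(a_i)$, $\hj(b)$, $G_i$ the formation of $\delta$ and $\sigma$ commutes with specialization.
\item[(3)]
The Jacobian matrix of the $\sigma(G_{i,s})$ has rank $2n$.
\item[(4)]
$p>d$.
\end{itemize}
At every point $s$ of $R''$ we then have
\begin{equation}
\label{eq:degree-s}
\delta(j_s\Psi_s(f))=\deg f\qquad(f\in\CO'_s).
\end{equation}
Indeed, $j_s\Psi_s$ is filtered by (2), and its associated graded map sends $x'_i$ to $\sigma(G_{i,s})$.
By (3) the image of the latter map has dimension at least $2n$.
Since $\CO'_s$ is a domain of dimension $2n$, this map is injective.

\subsubsection{}
Let us show that every admissible point $s$ of $R''$ is good.
Applying $\hj_s$ to \eqref{eq:basic}, and using Proposition \ref{prop:center} (i) and Lemma \ref{lem:change}, we obtain
\begin{equation}
\label{eq:compare}
c(j_s\psi_s(x'_i))=Y_{i,s}^p-\sum_l\gamma_{il}Y_{l,s}.
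\end{equation}
By (2) and (4) the last sum satisfies $\delta<p$.

First assume that $s$ is good.
The left side of \eqref{eq:compare} is $c(G_{i,s})$.
By \eqref{eq:leading-c} it has degree $p$ and leading term $\sigma(G_{i,s})^p$.
It follows from \eqref{eq:leading} that $\delta(Y_{i,s})=1$ and $\sigma(Y_{i,s})=\sigma(G_{i,s})$.
As the good points are dense, we deduce
\begin{equation}
\label{eq:symbols}
\delta(Y_i)=1,\qquad\sigma(Y_i)=\sigma(G_i).
\end{equation}
These are identities in characteristic zero.

Now let $s$ be any admissible point.
By \eqref{eq:symbols} the right side of \eqref{eq:compare} has leading term $\sigma(G_{i,s})^p$.
Hence
\[
\sigma(j_s\psi_s(x'_i))=\sigma(j_s\Psi_s(x'_i)).
\]
By \eqref{eq:leading} and \eqref{eq:degree-s} the element
\[
\Psi_s^{-1}\psi_s(x'_i)-x'_i\in\CO'_s
\]
has degree less than one, so it is a constant.
On the other hand, $x'_i$ is a sum of Poisson brackets, and $\Psi_s^{-1}\psi_s$ is a Poisson automorphism.
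Thus this element has no constant term.
It is therefore zero, and $s$ is good.

\subsubsection{}
After inverting one more element of $R'$, we may assume that $R'$ is flat over $R$ and that every point of $R'$ extends to $R''$.
Then every admissible point of $R'$ is good.
Since $R'$ is a localization of the $R$-algebra generated by the coefficients of $\Psi$, an admissible point of $R$ has at most one extension to $R'$.

The morphism $\Spec(R'\otimes_RR')\to\Spec R$ is flat of finite type, and hence open.
Therefore the points lying over admissible points are dense in $\Spec(R'\otimes_RR')$.
For $a\in R'$ the element $a\otimes1-1\otimes a$ vanishes at all of them, so it is nilpotent.
Set $K=\Frac R$ and $K'=\Frac R'$.
The ring $K'\otimes_KK'$ is reduced, because $K$ has characteristic zero.
Hence $a\otimes1=1\otimes a$ in this ring, which means that $a\in K$.

We have shown that $R'\subset K\subset k$.
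The map $\psi=\Psi\otimes_{R'}k$ has the required property.
\qed

\subsection{Proofs of the main theorems}
\subsubsection{}
A Poisson isomorphism $\CO'\to\CO$ maps $\CO'_+$ onto $\CO_+$.
By Theorem \ref{thm:limit} and \eqref{eq:linear} we obtain the following.

\begin{theorem}
\label{thm:C}
If there exists a $(U(\Gg')_{\chi'},U(\Gg)_\chi)$-bimodule of rank one, then the semisimple Lie algebras $\Gg'$ and $\Gg$ are isomorphic over $k$.
\end{theorem}

Together with Proposition \ref{prop:derived} this proves Theorem \ref{thm:B}.

\subsubsection{}
Let us prove Theorem \ref{thm:A}.
Only the implication from (d) to (a) needs an argument.
Proposition \ref{prop:derived} gives an identification $Z(\Gg')=Z(\Gg)$, and a $(U(\Gg'),U(\Gg))$-bimodule $(M,m)$ of rank one which is central over this ring.
By Lemma \ref{lem:bimodule} we have $\dim\Gg'=\dim\Gg$.

We apply Lemma \ref{lem:special} with $R=Z(\Gg)$.
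This is a polynomial algebra over $k$, so its $k$-rational points are dense.
The fiber of $U(\Gg)$ at such a point $\chi$ is a central reduction of $U([\Gg,\Gg])$, and similarly for $\Gg'$.
In particular the fibers are domains.
Hence $(M_\chi,m)$ has rank one for some $\chi$.
Theorem \ref{thm:C} gives $[\Gg',\Gg']\cong[\Gg,\Gg]$.
The centers of $\Gg'$ and $\Gg$ then have the same dimension, and so $\Gg'\cong\Gg$.
\qed

\subsection{Two consequences}
\begin{corollary}
\label{cor:Levi}
Let $\Gg$, $\Gg'$ be finite-dimensional Lie algebras over $k$ with radicals $\Gr$, $\Gr'$.
If $U(\Gg)$ and $U(\Gg')$ are Morita equivalent, then
\[
\Gg/[\Gg,\Gr]\cong\Gg'/[\Gg',\Gr'].
\]
In particular their Levi factors are isomorphic.
If $\Gg$ is reductive, then $\Gg'\cong\Gg$.
\end{corollary}
\begin{proof}
The ideal $[\Gg,\Gr]$ annihilates every finite-dimensional simple $\Gg$-module, and the quotient $\Gg/[\Gg,\Gr]$ is reductive.
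For a reductive Lie algebra the annihilators of the finite-dimensional simple modules have zero intersection in the enveloping algebra (see \cite[1.7, 2.5]{Di}).
Hence in general this intersection is $U(\Gg)[\Gg,\Gr]$.

A Morita equivalence preserves finite-dimensional simple modules.
Therefore the induced bijection of ideals matches $U(\Gg)[\Gg,\Gr]$ with $U(\Gg')[\Gg',\Gr']$, and the two quotient algebras are Morita equivalent.
Now Theorem \ref{thm:A} applies.
If $\Gg$ is reductive, then both ideals are zero.
\end{proof}

Over $\BC$ a result of the following kind was obtained for $U(\Gg)$ by Tikaradze \cite{Ti1}.

\begin{corollary}
Let $\Gg$ be semisimple, and let $\chi:Z(\Gg)\to k$ be arbitrary.
The group $\Aut_k(U(\Gg)_\chi)$ embeds canonically into the group of Poisson automorphisms of $\CO$ over $k$.
The induced homomorphism
\[
\Aut_k(U(\Gg)_\chi)\to\Aut_k(\Gg)
\]
is injective on every finite subgroup.
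\end{corollary}
\begin{proof}
For $\phi\in\Aut_k(A)$ we apply Theorem \ref{thm:limit} to $M=A$, with the left action twisted by $\phi$, and $m=1$.
By uniqueness, $\phi\mapsto\psi$ is a homomorphism.

Assume that $\psi$ is the identity.
Comparing the symbols in \eqref{eq:basic} for $p>d_0$, we see that $\phi_s(x_i)-x_i$ is a constant at a dense set of points.
Hence $\phi(x)-x\in k$ for all $x\in\Gg$.
It follows that $\phi$ fixes $[\Gg,\Gg]=\Gg$, so $\phi$ is the identity.

Finally, an automorphism of $\CO$ which is trivial on $\CO_+/\CO_+^2$ is unipotent on each $\CO/\CO_+^i$.
If it has finite order, it is therefore trivial.
\end{proof}

\section{Proof of Proposition \ref{prop:chart}}
\label{sec:chart}
Near a transversal Lagrangian submanifold, a Lagrangian foliation is isomorphic to the foliation of a cotangent bundle by its fibers (Weinstein \cite{We}).
We carry out this construction for the foliation defined by $t_1,\dots,t_n$, at a general point of the divisor $\xi'=\infty$, and keep track of poles.

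\subsection{}
Set
\[
C=\Omega(\tau),\qquad\varepsilon=\tau^{-1},\qquad\zeta_i=\varepsilon\xi'_i.
\]
Then $L(\tau)=\Omega(t',\zeta)(\varepsilon)$.
Let $\ord$ be its $\varepsilon$-adic valuation, which has residue field $\Omega(t',\zeta)$.
We have
\begin{equation}
\label{eq:ord}
\deg_{\xi'}f=-\ord f\qquad(f\in\Omega[t',\xi']).
\end{equation}
In all differentials and brackets below, $\tau$ is a constant.

The field $L(\tau)$ has transcendence degree $n$ over $C(t)$.
Hence the corresponding extension of residue fields has transcendence degree at most $n$.
We can therefore find $f_1,\dots,f_n\in C(t)$ with $\ord f_i=0$ whose residues $\bar{f}_i\in\Omega(t',\zeta)$ are algebraically independent over $\Omega$.
The $f_i$ are then algebraically independent over $C$, so each $t_i$ is algebraic over $C(f_1,\dots,f_n)$.

The $f_i$ Poisson commute, and by \eqref{eq:exact} we have
\[
\sum_id\xi_i\wedge dt_i=\tau\sum_id\zeta_i\wedge dt'_i.
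\]
Hence the $\bar{f}_i$ Poisson commute with respect to $\sum_id\zeta_i\wedge dt'_i$.

Write each of the elements $t_i$, $\xi_i$, $h$, $f_i$ in the form $\varepsilon^\nu N_1/N_2$, where $N_1,N_2\in\Omega[\varepsilon,t',\zeta]$ and $N_2$ is not divisible by $\varepsilon$.
For the $f_i$ we take $\nu=0$.
Choose a point $z\in\Omega^{2n}$ at which all the polynomials $N_2|_{\varepsilon=0}$ are non-zero, and at which $d\bar{f}_1,\dots,d\bar{f}_n$ are linearly independent.
The common kernel of these differentials at $z$ is a Lagrangian subspace.
Thus there are affine coordinates $q_1,\dots,q_n,r_1,\dots,r_n$ on $\Omega^{2n}$, centered at $z$, such that
\[
\sum_id\zeta_i\wedge dt'_i=\sum_idr_i\wedge dq_i,
\qquad
\det\left(\frac{\partial\bar{f}_i}{\partial q_l}(z)\right)\ne0.
\]
The polynomial form $\sum_i\zeta_i\,dt'_i-\sum_ir_i\,dq_i$ is closed, so it equals $dg$ for some $g\in\Omega[q,r]$.
With $H=h+\tau g$, the identity \eqref{eq:exact} becomes
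\begin{equation}
\label{eq:form}
\sum_i\xi_i\,dt_i=\tau\sum_ir_i\,dq_i+dH.
\end{equation}

\subsection{}
Set $B=\Omega[[\varepsilon,q,r]]$, and regard $L(\tau)$ as a subfield of $\Frac B$.
The $\varepsilon$-adic valuation of $B$ extends $\ord$.
By the choice of $z$ we have $f_i\in B$ and $t_i,\xi_i,H\in B[\varepsilon^{-1}]$.
The restrictions of these elements to $r=0$ are rational functions of $\varepsilon$ and $q$.

By the formal inverse function theorem there are unique elements $u_1,\dots,u_n$ of the maximal ideal of $B$ such that
\[
f_i(\varepsilon,u,0)=f_i(\varepsilon,q,r)\qquad(1\leqq i\leqq n).
\]
They satisfy $u_i\equiv q_i$ modulo the ideal $(r)=(r_1,\dots,r_n)$.
Hence $B=\Omega[[\varepsilon,u,r]]$.
From now on partial derivatives refer to the coordinates $(\varepsilon,u,r)$.

The derivations $\partial/\partial r_l$ vanish on $C(f_1,\dots,f_n)$.
As the characteristic is zero, they also vanish on the elements $t_i$, which are algebraic over this field.
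Therefore
\begin{equation}
\label{eq:T}
t_i=T_i,\qquad\text{where}\quad T_i=t_i(\varepsilon,u,0)\in\Omega(\tau,u).
\end{equation}
The $t_i$ are algebraically independent over $C$, so $\det(\partial T_i/\partial u_l)\ne0$.
We set $S=H(\varepsilon,u,0)\in\Omega(\tau,u)$, and
\begin{equation}
\label{eq:v}
v_l=\sum_i\xi_i\frac{\partial T_i}{\partial u_l}-\frac{\partial S}{\partial u_l}
\in B[\varepsilon^{-1}].
\end{equation}
Then
\begin{equation}
\label{eq:form2}
\sum_i\xi_i\,dt_i=\sum_lv_l\,du_l+dS.
\end{equation}

\begin{lemma}
\label{lem:coordinates}
The elements $w_l=\varepsilon v_l$ belong to $B$, and $B=\Omega[[\varepsilon,u,w]]$.
\end{lemma}
\begin{proof}
Restricting \eqref{eq:form} and \eqref{eq:form2} to $r=0$, we see that $w_l$ vanishes there.
Applying $d$ to the same two identities, we obtain
\[
\sum_ldw_l\wedge du_l=\sum_idr_i\wedge dq_i.
\]
The coefficients of $dr_i\wedge du_l$ give
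\[
\frac{\partial w_l}{\partial r_i}=\frac{\partial q_i}{\partial u_l}.
\]
The right side lies in $B$, and it is congruent to $\delta_{il}$ modulo $(r)$.
Since $w_l$ vanishes at $r=0$ and the characteristic is zero, it follows that $w_l\in B$ and $w_l\equiv r_l$ modulo $(r)^2$.
\end{proof}

By Lemma \ref{lem:coordinates} the subfield $\Omega(\tau,u,v)=\Omega(\varepsilon,u,w)$ of $\Frac B$ is a rational function field in these variables.
As $v_l=\tau w_l$, the restriction of $-\ord$ to it is $\delta$.
By \eqref{eq:T} and \eqref{eq:v} this subfield contains $L$, and the inclusion is the map $j$ defined by $T_1,\dots,T_n,S$.
Hence \eqref{eq:ord} gives $\delta(j(f))=\deg_{\xi'}f$ for $f\in\Omega[t',\xi']$.
This proves Proposition \ref{prop:chart}.

\end{document}
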